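\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf The Binary Bracket as a Sum of Writhes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em We show that Kauffman's binary bracket of a virtual link is the sum of $A^{\rm writhe}$ over the orientations that reverse at every virtual crossing. This identity gives a short proof of his theorem on the self-linking number $J(K)$ and the link invariant $\Lambda(L)$, in which no coloring or parity is traced through a Reidemeister move.} ($AMS$ Subject Classification Number $57M27$)

\section{Introduction}

In this paper we give a new proof of the main theorem of Kauffman's paper \cite{SL}. That theorem concerns the {\em binary bracket} $\{L\}$, a sum over the $2$-colorings of a virtual link diagram, and two invariants derived from it. For a knot, $J(K)$ is the sum of the signs of the odd crossings, now called the odd writhe. For a link,
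$$\Lambda(L)=\{L\}\Big/\sum_O A^{w(L^O)},$$
where $O$ runs over the orientations of $L$ and $w$ is the writhe. The theorem says that $J$ and $\Lambda$ are invariants, and that they take the values $0$ and $1$ in the classical case.

The proof rests on the identity
$$\{L\}=\sum_V A^{w(V)},$$
where $V$ runs over the {\em virtual orientations} of $L$. These are the ways of directing the diagram so that the arrows pass through classical crossings and reverse at virtual ones. {\em The left side is unaffected by virtual crossings, so it is invariant under the virtual moves. The right side is a sum of writhes, so it behaves like the writhe under the classical moves.} If there are no virtual crossings, the identity is itself the formula $\Lambda(L)=1$.

The proof in \cite{SL} uses skein expansions for the first two Reidemeister moves and a chart of colorings for the third. It then treats classical knots by the evenness of planar Gauss codes, and classical links by a lemma on depths and rotation numbers of Jordan curves. Later proofs, such as \cite[Section 3.1]{KM} for knots and \cite{R} for links, follow the parity of crossings through the moves and need a separate planar argument for the classical case. Here a single planar argument does both jobs. About the Reidemeister moves we use only their effect on ordinary crossing signs, which is already needed to normalize the bracket.

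The ingredients have earlier sources. Virtual orientations come from the work of Miyazawa, Wada and Yasuhara \cite{MWY} and of Kamada \cite{Ka} on linking invariants; see also \cite[Section 3.2]{BKM}. Kamada moreover shades the plane across virtual crossings and identifies odd crossings by counting cut points. For classical diagrams, the checkerboard correspondence between orientations and colorings goes back to Lee \cite{Lee}, and we use it in the form given by Bar-Natan and Morrison \cite[Section 5]{BM}. Versions on abstract link diagrams appear in \cite{DKK,R}. Our contribution is to apply this correspondence to virtual orientations, and to observe that the resulting identity makes the verification of invariance unnecessary. We have not found this argument in the literature.

Section 2 fixes conventions. Section 3 proves the identity and Theorems 0, 1 and 2 of \cite{SL}, with the same numbering. Two clauses of those theorems need correction as printed, and we indicate them there. Section 4 contains examples, and Section 5 applies the argument to the invariants of \cite{MWY}.

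\section{Virtual Knot Theory}

A {\em virtual link diagram} is a generic immersion of finitely many circles in the plane in which each double point is either a classical crossing or a virtual crossing \cite{VKT}. The crossings of both kinds cut the diagram into {\em edges}. A circle without crossings counts as one edge.

Equivalence of diagrams is generated by planar isotopy and two kinds of moves. The {\em classical moves} are the Reidemeister moves I, II, III, each made in a disk containing no virtual crossing. The {\em detour move} erases an arc that has only virtual crossings and redraws it with the same endpoints and only virtual crossings. All of the virtual Reidemeister moves are detour moves. A link is {\em classical} if it has a diagram without virtual crossings.

When the two strands at a classical crossing are directed, the crossing has a sign $\varepsilon=\pm1$. Reversing one strand negates the sign, so reversing both preserves it. The {\em writhe} is the sum of the signs. We use two standard facts.

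\begin{description}
\item[(W)] Direct the strands in the disk of a classical move in any way, alike before and after the move. Move II creates or deletes two crossings of opposite sign with the same upper and lower strands. Move III preserves the sign and the upper and lower strands of each crossing. Move I creates or deletes one crossing, whose sign does not depend on the direction of the strand.

\item[(S)] The regions of the plane cut out by a diagram can be {\em shaded} with $0$ and $1$ so that the two sides of every edge have different shades. (Take the winding number of the immersed curves modulo $2$. Classical and virtual crossings are treated alike.)
\end{description}

\section{The Binary Bracket Polynomial}

We recall the definition from \cite{SL}. A {\em properly labeled state} of a diagram $L$ is a smoothing of all its classical crossings, together with a label $0$ or $1$ on each resulting loop, such that the two arcs at every smoothing have different labels. Each smoothing has the usual bracket weight: if the strands are directed and the crossing has sign $\varepsilon$, then the oriented smoothing has weight $A^{\varepsilon}$ and the other has weight $A^{-\varepsilon}$. This does not depend on the directions. The binary bracket $\{L\}$ is the sum, over properly labeled states, of the product of the weights. For an oriented diagram put
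$$Inv(L)=A^{-w(L)}\{L\}.$$

A {\em coloring} of $L$ is a labeling of its edges by $0$ and $1$ that changes along each strand at a classical crossing and does not change at a virtual crossing. As noted in \cite{SL}, colorings and properly labeled states are the same thing. Indeed, opposite ends at a crossing lie on different arcs of either smoothing, so a state gives a coloring. Conversely, a coloring has two adjacent $0$'s and two adjacent $1$'s at each classical crossing, so exactly one smoothing joins like colors.

Direct the two strands at a colored classical crossing in any way, and let $\varepsilon$ be the sign. The oriented smoothing joins the incoming end of each strand to the outgoing end of the other. Since color changes along a strand, this smoothing joins like colors exactly when the two incoming colors differ. Hence
\begin{equation}\label{rule}
\mbox{weight of the crossing}=
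\begin{cases}
A^{\varepsilon}&\mbox{if the incoming colors differ,}\\
A^{-\varepsilon}&\mbox{if they agree.}
\end{cases}
\end{equation}

A {\em virtual orientation} $V$ of $L$ is a choice of arrow on each edge such that, along each strand, the arrows agree across a classical crossing and are opposed across a virtual crossing. It gives every classical crossing a sign, and $w(V)$ denotes the sum of these signs.

\bigbreak
\noindent{\bf Lemma.} There is a bijection from the virtual orientations of $L$ to the colorings of $L$ under which every classical crossing of sign $\varepsilon$ receives the weight $A^{\varepsilon}$. Consequently
\begin{equation}\label{main}
\{L\}=\sum_V A^{w(V)}.
\end{equation}

\noindent{\bf Proof.} Fix a shading as in (S), and {\em label each directed edge with the shade on its left.} The two directions of an edge give the two labels, so this is a bijection from all choices of arrows to all labelings.

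When we walk along a strand through a crossing of either kind, the shade on our left changes. So the label changes if the two arrows agree, and stays the same if they are opposed. Thus virtual orientations correspond exactly to colorings.

At a classical crossing the two incoming ends are adjacent. The corner between them lies to the left of one and to the right of the other, so their colors differ. By (\ref{rule}) the weight is $A^{\varepsilon}$. $\hfill\Box$

\bigbreak
\noindent{\bf Theorem 0.} The bracket $\{L\}$ is unchanged by detour moves and by moves II and III. Adding a curl of sign $\varepsilon$ multiplies it by $A^{\varepsilon}$. Hence $Inv$ is an invariant of oriented virtual links.

\bigbreak
\noindent{\bf Proof of Theorem 0.} A detour move changes neither the classical crossings nor the way they are joined, and colors are constant through virtual crossings. So it preserves the colorings and their weights.

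For a classical move, use (\ref{main}). The disk of the move has no virtual crossing, so a virtual orientation directs each strand in the disk from one end to the other. Keeping these directions, and all arrows outside the disk, matches the virtual orientations before and after the move. By (W), every $w(V)$ is unchanged under II and III, and changes by $\varepsilon$ when a curl of sign $\varepsilon$ is added.

The factor $A^{w(L)}$ behaves in the same way as $\{L\}$ under all the moves, so $Inv$ is invariant. $\hfill\Box$

\bigbreak
\noindent{\bf Theorem 1.} Suppose that the diagrams below have no virtual crossings.
\begin{enumerate}
\item For a knot diagram, $\{K\}=2A^{w(K)}$ and $Inv(K)=2$.
\item For a link diagram with components $L_1,\dots,L_N$, we have $\{L\}=\sum_O A^{w(L^O)}$. Thus for any orientation $O_0$,
$$Inv(L^{O_0})=\sum_O A^{w(L^O)-w(L^{O_0})},$$
and the exponents are
$$w(L^O)-w(L^{O_0})=2\sum_{i<j}\big(Lk(L_i^O,L_j^O)-Lk(L_i^{O_0},L_j^{O_0})\big).$$
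\end{enumerate}

Call a classical crossing of a knot diagram {\em odd} if an odd number of symbols lie between its two appearances in the Gauss code, which records classical crossings only. Let $J(K)$ be the sum of the signs of the odd crossings. This does not depend on the orientation or the starting point of the code.

\bigbreak
\noindent{\bf Theorem 2.} Let $L$ be a virtual link diagram with $N$ components, and let $K$ be a virtual knot diagram.
\begin{enumerate}
\item If some component of $L$ meets the remaining components in an odd total number of virtual crossings, then $L$ has no coloring and $\{L\}=0$. Otherwise $L$ has $2^N$ colorings. In particular, two components that share an odd number of virtual crossings form a sublink with zero bracket, and then $L$ is non-classical.
\item $Inv(K)=2A^{-2J(K)}$. Hence $J$ is an invariant of virtual knots.
\item If $K^*$ is obtained by switching all classical crossings of $K$, then $J(K^*)=-J(K)$. So $K$ and $K^*$ are inequivalent when $J(K)\ne0$.
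\item If $J(K)\neq0$, then $K$ is non-classical.
\item The polynomial $\Sigma(L^{O_0})=\sum_O A^{w(L^O)-w(L^{O_0})}$ is an invariant of oriented virtual links. The rational function
$$\Lambda(L)=\{L\}\Big/\sum_O A^{w(L^O)}=Inv(L^{O_0})/\Sigma(L^{O_0})$$
is an invariant of unoriented virtual links. It equals $1$ for all classical links, but not for all virtual links. If $\Lambda(L)\ne1$, then $L$ is non-classical, and so non-trivial.
\end{enumerate}

\noindent{\bf Remark.} We have made two corrections to \cite{SL}. First, the factor $2$ in the last formula of Theorem 1 is missing there. Second, part 1 of Theorem 2 is stated there as saying that an odd number of virtual crossings between some two components prevents any coloring of the whole link. This is true for $N=2$, but Section 4 gives a counterexample with $N=3$. The exact criterion above is known; see \cite[Section 2.1]{R}.

\bigbreak
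\noindent{\bf Proof of Theorem 1.} Without virtual crossings, a virtual orientation is an orientation, so (\ref{main}) reads $\{L\}=\sum_O A^{w(L^O)}$. The two orientations of a knot have the same writhe. For the last formula, self-crossings have the same signs for all orientations, and the signs of the crossings between $L_i$ and $L_j$ add up to $2Lk(L_i,L_j)$. $\hfill\Box$

\bigbreak
\noindent{\bf Proof of Theorem 2.}
\begin{enumerate}
\item By the Lemma we may count virtual orientations, and these are chosen on each component independently. A component has two if it passes through virtual crossings an even number of times, and none otherwise. Its virtual self-crossings are each passed twice, so they do not affect this parity. Finally, sublinks of a classical link are classical, and their brackets are nonzero by Theorems 0 and 1.

\item By part 1, $K$ has two colorings. Orient $K$, and consider a crossing with $k$ symbols between its appearances. From our first arrival at this crossing to our second, the color changes $k+1$ times. So the incoming colors agree exactly when $k$ is odd. By (\ref{rule}), even crossings have weight $A^{\varepsilon}$ and odd crossings have weight $A^{-\varepsilon}$. Therefore $\{K\}=2A^{w(K)-2J(K)}$, and $J$ is invariant by Theorem 0.

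\item Switching all crossings negates their signs and preserves their parities.

\item A classical knot has $Inv=2$ by Theorem 1, so it has $J=0$ by part 2.

\item The sum $\sum_O A^{w(L^O)}$ is nonzero, since its value at $A=1$ is $2^N$. By (W), it changes under each move by the same factor as $\{L\}$ and $A^{w(L^{O_0})}$. So $\Lambda$ and $\Sigma$ are invariants. Theorem 1 gives $\Lambda=1$ for classical links. The closure of the two-strand braid with one classical and one virtual crossing has $\Lambda=0$ by part 1. $\hfill\Box$
\end{enumerate}

\noindent{\bf Remark.} For a knot, (\ref{main}) and part 2 give
$$J(K)=\tfrac12\big(w(K)-w(V)\big)$$
for either virtual orientation $V$. In other words, cut $K$ at its virtual crossings and sort the arcs alternately into two families. Then $J(K)$ is the sum of the signs of the crossings between the two families. This is closely related to Kamada's description of $J(K)$ as the linking number of a double covering diagram \cite{Ka}.

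\section{Examples}

Let $T_n$ be the closure of the two-strand braid with $n\geq1$ positive crossings followed by one virtual crossing.

If $n$ is even, then $T_n$ is a knot of writhe $n$. A virtual orientation directs the two strands of the braid oppositely, so $w(V)=-n$. Hence
$$\{T_n\}=2A^{-n},\qquad J(T_n)=n,\qquad \Lambda(T_n)=A^{-2n}.$$
These knots are distinct, non-classical and chiral. The first, $T_2$, is the virtual trefoil.

If $n$ is odd, then $T_n$ has two components sharing one virtual crossing, so $Inv(T_n)=0$. The two-component unlink has $Inv=4$. The link $T_1$ is the virtual Hopf link, called $H$ in \cite{SL}.

Next draw three circles as in a Venn diagram. Make the three corners of the central triangle classical, in any way, and make the other three crossings virtual. Each pair of components shares exactly one virtual crossing. Yet each component passes through two virtual crossings, so the diagram has eight colorings. This is the counterexample mentioned after Theorem 2.

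\section{Colorings and Generalizations}

The Lemma matches signs with weights one crossing at a time, so the same proof applies to sums over only some of the crossings. As an illustration we recover the linking invariants of \cite{MWY}, in the form described in \cite{Ka,BKM}.

Let $L$ be a colorable diagram with ordered components. For a virtual orientation $V$ and $i\ne j$, let $\ell_V(i,j)$ be the sum of the signs of the crossings at which $L_i$ passes over $L_j$.

\bigbreak
\noindent{\bf Proposition.} The number $|\ell_V(i,j)|$ is independent of $V$ and is an invariant of the ordered unoriented link $L$.

\bigbreak
\noindent{\bf Proof.} Two virtual orientations differ by the reversal of some components, and this multiplies all terms of $\ell_V(i,j)$ by a common sign. Under a classical move, match virtual orientations as in the proof of Theorem 0. Then $\ell_V(i,j)$ is unchanged by (W). By the Lemma, $\ell_V(i,j)$ is also the sum of the exponents of the weights at these crossings in the corresponding coloring. A detour move preserves the colorings and each of their weights. $\hfill\Box$

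\end{document}
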